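\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\RA}{\mathsf{RA}}
\newcommand{\RRA}{\mathsf{RRA}}
\newcommand{\wRRA}{\mathsf{wRRA}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\rp}{\mathbin{;}}
\newcommand{\con}[1]{\breve{#1}}
\newcommand{\pt}[2]{#1{:}#2}

\title{Representability is as hard to axiomatize over weakly representable
relation algebras as over all relation algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A first-order theory that defines $\RRA$ over $\wRRA$ must have unbounded
quantifier depth and must contain infinitely many non-canonical sentences.
Moreover, representability is undecidable for finite weakly representable
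relation algebras. These results come from one construction, which
interprets in every nontrivial relation algebra $\A$ a weakly representable
algebra that is representable exactly when $\A$ is. It also shows that
$\RRA$ has a finite-variable first-order axiomatization over $\wRRA$ if and
only if it has one outright.
\end{abstract}

\section{Introduction}

A weak representation of a relation algebra has to respect meet, relative
product, converse and the constants, but not join or complement. The notion
goes back to J\'onsson~\cite{J59}. The algebras with a weak representation
form a variety $\wRRA$~\cite{Pecsi}, which lies between the variety $\RRA$
of representable relation algebras and the variety $\RA$ of all relation
algebras. A set $\Sigma$ of sentences \emph{defines $\RRA$ over} a class
$\mathsf K$ if $\RRA=\mathsf K\cap\mathrm{Mod}(\Sigma)$.
Andr\'eka~\cite{And94} proved that no finite set defines $\RRA$ over
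$\wRRA$. Alm, Hirsch and Maddux~\cite[Theorem~1]{AHM} proved that no set of
equations in finitely many variables does so.

More is known when $\mathsf K=\RA$. We shall use the following three
theorems. A sentence is \emph{canonical} if it is preserved on passing from
a Boolean algebra with operators $\A$ to its canonical extension $\A^+$.
\begin{itemize}
\item For every $q$ there are finite relation algebras $\A\in\RRA$ and
$\B\notin\RRA$ that satisfy the same first-order sentences of quantifier
depth at most $q$ (Egrot and Hirsch~\cite{EH}).
\item Every first-order axiomatization of $\RRA$ contains infinitely many
non-canonical sentences (Hodkinson and Venema~\cite{HV}).
\item It is undecidable whether a finite relation algebra is representable
(Hirsch and Hodkinson~\cite{HH01}).
\end{itemize}
These theorems leave open the possibility that the difficulty lies in the
step from $\RA$ to $\wRRA$. Indeed, $\wRRA$ is itself neither finitely
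axiomatizable nor closed under canonical extensions~\cite{HM00,HM12}.

We show that all three theorems hold over $\wRRA$. They hold even over
$\wRRA\cap\RA_n$, where $\RA_n$ is Maddux's variety of relation algebras of
dimension $n$~\cite{Mad83}. Recall that
$\RA=\RA_4\supseteq\RA_5\supseteq\cdots$, that these varieties have
intersection $\RRA$, and that $\RA_n$ is incomparable with $\wRRA$ for
$n\geq5$~\cite{HHM}.

\begin{thm}\label{main}
Let $4\leq n<\omega$ and $\mathsf K=\wRRA\cap\RA_n$, so that
$\mathsf K=\wRRA$ when $n=4$.
\begin{enumerate}
\item[(i)] No set of first-order sentences of bounded quantifier depth
defines $\RRA$ over $\mathsf K$. No such set even picks out the
representable algebras among the finite integral members of $\mathsf K$.
\item[(ii)] Every set of first-order sentences that defines $\RRA$ over
$\mathsf K$ contains infinitely many non-canonical sentences.
\item[(iii)] No algorithm decides representability for the finite integral
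members of $\mathsf K$.
\item[(iv)] Some first-order theory in finitely many variables defines
$\RRA$ over $\mathsf K$ if and only if some such theory axiomatizes $\RRA$.
\end{enumerate}
\end{thm}

An equation in $k$ variables is a sentence of quantifier depth $k$, so (i)
contains the theorems of~\cite{And94} and~\cite{AHM} quoted above. Part
(iv) says that Problems~5 and~6 of~\cite{AHM} have the same answer; we do
not determine that answer here. All four parts follow from a reduction that
applies to arbitrary relation algebras, finite or infinite.

\begin{thm}\label{transfer}
For $4\leq n<\omega$ there are a constant $C$ and a construction
$\A\mapsto\A^*$, defined on all nontrivial relation algebras, with the
following properties.
\begin{enumerate}
\item[(a)] $\A^*$ is an integral algebra in $\wRRA\cap\RA_n$.
\item[(b)] $\A^*$ is representable if and only if $\A$ is representable.
\item[(c)] For each sentence $\varphi$ with $k$ variables and quantifier
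depth $q$ there is a sentence $\varphi^*$, with at most $Ck$ variables and
quantifier depth at most $Cq$, such that
$\A^*\models\varphi\iff\A\models\varphi^*$ for all nontrivial $\A$.
\item[(d)] $(\A^*)^+\cong(\A^+)^*$.
\item[(e)] If $\A$ is finite then $\A^*$ is finite and can be computed
from $\A$.
\end{enumerate}
\end{thm}

Two ingredients of the proof are adapted from earlier work. The condition
that gives us weak representations is modelled on flexible atoms
(see~\cite{Comer}). The idea of forcing a set of points to be joined by red
edges, which carry the information of interest, comes from the rainbow
construction (see~\cite[Chapter~16]{HH} and~\cite{EH}). Representations are
built by the usual step-by-step method~\cite{HH}.

\section{Proof of Main Result}

For background on relation algebras see~\cite{HH}. We write $1'$ for the
identity element, $0'$ for its complement, and $|$ for the composition of
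binary relations. An algebra is \emph{integral} if $1'$ is an atom. A
representable integral algebra has a \emph{square} representation, one whose
unit has the form $D\times D$. Fix $n\geq4$ throughout.

\begin{defn}
An integral relation algebra with $0'\neq0$ is \emph{$n$-flexible} if all
nonzero elements $x,y,x_1,y_1,\dots,x_n,y_n\leq0'$ satisfy
\begin{gather}
x+y\leq x\rp y,\label{iso}\\
0'\cdot(x_1\rp y_1)\cdots(x_n\rp y_n)\neq0.\label{flex}
\end{gather}
\end{defn}

\begin{lem}\label{weak}
Every $n$-flexible algebra $\B$ is weakly representable. If $\B$ is also
atomic then $\B\in\RA_n$.
\end{lem}

\begin{proof}
Let $h=0'\cdot(x_1\rp y_1)\cdot(x_2\rp y_2)$, where $x_1,y_1,x_2,y_2$ are
nonzero and below $0'$. By \eqref{flex}, $h\neq0$, and $h$ meets both
$t\rp\con z$ and $\con z\rp t$ for all nonzero $t,z\leq0'$. The Peircean
law therefore gives
\begin{equation}\label{fat}
0'\leq h\rp z\quad\text{and}\quad 0'\leq z\rp h
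\qquad\text{whenever }0\neq z\leq0'.
\end{equation}

By a \emph{network} on a set $D$ we mean a map $N:D\times D\to\B$ such that
$N(u,u)=1'$, $0\neq N(u,v)\leq0'$ for $u\neq v$, $N(v,u)$ is the converse
of $N(u,v)$, and
\begin{equation}\label{tri}
N(u,v)\leq N(u,t)\rp N(t,v).
\end{equation}
As $\B$ is integral, \eqref{tri} is automatic unless $u,t,v$ are distinct.

Suppose that $p\neq q$ and $c=N(p,q)\leq x\rp y$ with $x,y\leq0'$. Add a
node $w$ and put
\begin{gather*}
N(p,w)=x\cdot(c\rp\con y),\qquad N(w,q)=y\cdot(\con x\rp c),\\
N(u,w)=0'\cdot\big(N(u,p)\rp N(p,w)\big)\cdot\big(N(u,q)\rp N(q,w)\big)
\qquad(u\in D\setminus\{p,q\}),
\end{gather*}
with the converse labels on the reversed edges. The triangle $pqw$
satisfies \eqref{tri} in every order, by three applications of the Dedekind
rule $(x\rp y)\cdot c\leq(x\cdot(c\rp\con y))\rp(y\cdot(\con x\rp c))$.
Every other new triangle has an edge $uw$ with $u\neq p,q$. If such an edge
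occurs on the right of \eqref{tri}, the inequality follows from
\eqref{fat}. Otherwise it occurs on the left, the middle node is $p$ or
$q$, and the inequality holds by definition. So we again have a network.

Start from one edge labelled $0'$ and iterate, taking unions at limits. We
obtain a network in which, whenever $p\neq q$ and $N(p,q)\leq x\rp y$ with
$x,y\leq0'$, there is a \emph{witness} $w$ with $N(p,w)\leq x$ and
$N(w,q)\leq y$. By \eqref{iso}, $N(p,q)\leq z\rp N(p,q)$ for every nonzero
$z\leq0'$, so every node has an outgoing edge with label below $z$.

Witnesses now exist whenever $N(p,q)\leq x\rp y$, without restriction. If
$p=q$ then $x\cdot\con y\neq0$, and we use either $p$ itself or an edge with
label below $x\cdot\con y$. Let $p\neq q$. If $x=1'$ or $y=1'$ we use $p$ or
$q$. Otherwise $x_0=x\cdot0'$ and $y_0=y\cdot0'$ are nonzero, and by
\eqref{iso},
\[N(p,q)\leq x_0+y_0+x_0\rp y_0=x_0\rp y_0.\]
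Hence $x\mapsto\{(u,v):N(u,v)\leq x\}$ respects relative product. It plainly
respects $0$, $1$, $1'$, meet and converse. It is injective because every
nonzero element has a label below it.

Now let $\B$ be atomic. We check that the set of all atomic networks on $n$
nodes is an $n$-dimensional relational basis, which puts $\B$ in $\RA_n$.
Since nodes may be duplicated, it is enough to extend an atomic network on
$n-1$ nodes by a node $w$ whose labels to two old nodes are consistently
prescribed. If a prescribed label is $1'$, duplicate the corresponding node.
Otherwise treat old nodes joined by $1'$ as a single node, and label the
remaining edges at $w$ one at a time. Each label has to be an atom below
$0'$ and below at most $n-2$ products of diversity atoms, and \eqref{flex}
provides one.
\end{proof}

The algebra $\A^*$ will have a copy of $\A$ for each member of a finite set
of colours. In a representation of $\A^*$, a family of $n+1$ points called
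guards will single out three classes of points. Edges between different
classes will be red, and red triangles will obey the multiplication of
$\A$. A witness for a red edge will again lie in one of the classes, unless
it is joined to some guard by a wild edge. Wild edges make $\A^*$ flexible,
but a counting argument will show that they cannot be used for all
witnesses.

Put $I=\{0,\dots,n\}$, $m=2n+1$ and $s=(n+1)m$. Let $J$ be a set of size
$2nsm+1$, and let $\nu$ be the number of its subsets of size at most $sm$.
Put $r=sm(\nu+n+1)^2$, and let $K$ be a set of size $2nr+1$. A \emph{mark}
is a triple $(k,J',K')$ with
\[k\in\{1,2\},\qquad J'\subseteq J,\quad|J'|\leq sm,\qquad
K'\subseteq K,\quad|K'|\leq r.\]
A \emph{wildcard} is a triple $(l,j,\kappa)\in\{1,\dots,m\}\times J\times K$,
and $l$ is its \emph{family}. From now on $i$ ranges over $I$, and
$b,c,d,e,f$ range over the three \emph{classes} $0,1,2$.

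\begin{defn}
A \emph{coloured graph} is a complete graph with irreflexive binary
relations $G^i_c$, $F^i_{cd}$ and $P^i_{cd}$ ($c\neq d$) on its nodes, where
$F^i_{cd}(u,v)\iff F^i_{dc}(v,u)$. In addition, each undirected edge $uv$
carries a \emph{tag} in $\{1,2,3\}$ and a set $V(uv)\subseteq K$ of size at
most $2n$, and it may carry one mark or one wildcard.

Write $R_{cd}(u,v)$ if $F^i_{cd}(u,v)$ holds for all $i$, and then call $uv$
\emph{red}. If $G^i_c(u,v)$, say that $u$ \emph{guards} $v$ with index $i$,
and call $uv$ a \emph{guard edge}. An edge carrying a wildcard is
\emph{wild}, and $j(uv)$, $\kappa(uv)$ denote the last two entries of the
wildcard. We require the following for all $u\neq v$.
\begin{enumerate}
\item[(C1)] Red edges, guard edges and wild edges are mutually exclusive. At
most one of all the statements $G^i_c(u,v)$, $G^i_c(v,u)$ holds. A marked
edge is red and has tag $3$.
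\item[(C2)] If $R_{cd}(u,v)$, then for all $i$ we have $P^i_{cd}(u,v)$, and
$F^i_{c'd'}(u,v)$ holds only for $(c',d')=(c,d)$.
\item[(C3)] If $G^i_e(u,v)$, then $F^i_{cd}(u,v)$ holds for all $c\neq d$,
and $P^i_{cd}(u,v)$ holds whenever $e\in\{c,d\}$.
\item[(C4)] If $P^i_{cd}(u,v)$ and $P^i_{ed}(u,v)$ with $c\neq e$, then
either $G^i_d(u,v)$ or $uv$ is wild.
\end{enumerate}
The \emph{colour} of an ordered pair $(u,v)$ of distinct nodes is the list
of all this information about $u$ and $v$, in both directions. Let $\Gamma$
be the finite set of possible colours. If $(u,v)$ has colour $\gamma$, then
$\con\gamma$ denotes the colour of $(v,u)$.
\end{defn}

\begin{defn}
A coloured triangle is \emph{allowed} if the following hold for every
ordering $t,u,v$ of its nodes.
\begin{enumerate}
\item[(T1)] If $G^i_c(t,u)$ and $G^i_d(t,v)$ with $c\neq d$, then
$F^i_{cd}(u,v)$.
\item[(T2)] If $G^i_c(t,u)$ and $R_{cd}(u,v)$, then $P^i_{cd}(t,v)$.
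\item[(T3)] If $tu$ and $tv$ carry different marks with the same first entry
$k$, then $uv$ is wild or its tag is not $k$. If they carry different
wildcards of the same family, then $uv$ is wild or its tag is not $3$.
\item[(T4)] If $tu$ and $tv$ carry different wildcards of the same family,
and $uv$ carries neither of these wildcards, then $\kappa(tu)\in V(uv)$.
\item[(T5)] If $tu$ carries the mark $(k,J',K')$, $tv$ is a guard edge or
carries a different mark, and $uv$ is wild, then $j(uv)\notin J'$ and
$\kappa(uv)\notin K'$.
\end{enumerate}
An allowed triangle is \emph{active} if $R_{cd}(t,u)$, $R_{de}(u,v)$ and
$R_{ce}(t,v)$ for some distinct $c,d,e$. This does not depend on the
ordering. The other allowed triangles are \emph{passive}. We apply the same
words to the triple $(\alpha,\beta,\gamma)$ of colours of $(t,u)$, $(u,v)$,
$(t,v)$.
\end{defn}

\begin{defn}
Let $\A$ be a nontrivial relation algebra. The Boolean part of $\A^*$ is
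$2\times A^\Gamma$, and its identity element $1'$ is the atom of the factor
$2$. For $x\in A$ and $\gamma\in\Gamma$, let $x_\gamma$ be the element with
$x$ in coordinate $\gamma$ and $0$ elsewhere. Converse and relative product
are normal and additive, $1'$ is self-converse and neutral, and the converse
of $x_\gamma$ is $\con x_{\con\gamma}$. For $x,y\neq0$,
\[x_\alpha\rp y_\beta=\delta
+\sum_{(\alpha,\beta,\gamma)\text{ active}}(x\rp y)_\gamma
+\sum_{(\alpha,\beta,\gamma)\text{ passive}}1_\gamma,\]
where the sums are over $\gamma$, and $\delta=1'$ if $\beta=\con\alpha$ and
$x\cdot\con y\neq0$, while $\delta=0$ otherwise.
\end{defn}

The displayed expression is additive in $x$ and in $y$, so the definition is
consistent. An embedding $\A\to\B$ induces an embedding $\A^*\to\B^*$.

\begin{lem}\label{isflex}
$\A^*$ is an $n$-flexible relation algebra.
\end{lem}

\begin{proof}
For \eqref{iso} it suffices to show that a triangle is passive if two of its
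edges, directed away from their common node, have the same colour. Such a
triangle is not active, by (C2). In (T5) the hypothesis gives the three
edges different marks or kinds, so it does not apply. In (T1)--(T4) the two
edges in the hypothesis cannot be the equal pair, so the edge in the
conclusion repeats the colour of one of them. In (T1) it is then a guard
edge of index $i$, and (C3) applies. In (T2) we have $G^i_c(t,v)$ or
$R_{cd}(t,v)$, and (C3) or (C2) applies. In the first half of (T3) the edge
is marked and so has tag $3$, and in the second half it is wild. The
hypothesis of (T4) fails.

For \eqref{flex}, suppose that the $2n$ edges $ut_1,t_1v,\dots,ut_n,t_nv$
have been coloured. It suffices to colour $(u,v)$ so that all $n$ triangles
$ut_hv$ are passive. By the sizes of $m$, $J$ and $K$, there is a wildcard
$(l,j,\kappa)$ whose family occurs on none of these edges, and such that $j$
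and $\kappa$ lie outside the sets in all their marks. Give $uv$ this
wildcard and any tag. Let $V(uv)$ consist of the $\kappa$-values of the wild
edges among the $2n$. Let all the $P$-relations hold in both directions, and
let just those $F$-relations hold that (T1) demands. Each triangle demands
at most one $F^i_{cd}(u,v)$, and $|I|>n$, so $uv$ is not red. Thus we have a
colour. The edge $uv$ cannot be one of the two edges in the hypothesis of
(T1)--(T4), and it satisfies their conclusions. In (T5) it can only be the
wild edge, and again the conclusion holds.

Finally we check the axioms. Let $X,Y,Z,W$ be nonzero elements of the form
$1'$ or $x_\gamma$. The three conditions $(X\rp Y)\cdot Z\neq0$,
$(\con X\rp Z)\cdot Y\neq0$ and $(Z\rp\con Y)\cdot X\neq0$ are equivalent.
If one of $X,Y,Z$ is $1'$, this follows from the definition of $\delta$.
Otherwise it follows from the Peircean law in $\A$, because being active or
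passive does not depend on the order of the nodes. So $\A^*$ satisfies the
Peircean law, and only associativity remains. By additivity and the Peircean
law, associativity amounts to
\[(X\rp Y)\cdot(W\rp\con Z)\neq0\iff(Y\rp Z)\cdot(\con X\rp W)\neq0.\]
If one of the four elements is $1'$, this follows from the Peircean law.
Otherwise both sides are true by \eqref{flex}.
\end{proof}

\begin{lem}\label{down}
If $\A^*$ is representable then so is $\A$.
\end{lem}

\begin{proof}
Take a square representation of $\A^*$. Each pair $(u,v)$ of distinct points
lies in the image of exactly one $1_\gamma$. This makes the base a coloured
graph in which all triangles are allowed. For that $\gamma$, let $\ell(u,v)$
be the ultrafilter of all $x\in A$ such that $(u,v)$ lies in the image of
$x_\gamma$.

Fix a nonzero $a\in A$. Choose points $p_0,q_0$ with $R_{01}(p_0,q_0)$ and
$a\in\ell(p_0,q_0)$. For each $i$ there is a point $g_i$ with
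$G^i_0(g_i,p_0)$ and $G^i_1(g_i,q_0)$, since such a triangle is passive:
(T1) holds because $p_0q_0$ is red, (T2) holds by (C3), and the other rules
are vacuous. Put
\[D_c=\{u:G^i_c(g_i,u)\text{ for all }i\in I\}\qquad(c=0,1,2).\]
These sets are disjoint. By (T1), $R_{cd}$ holds on $D_c\times D_d$ for
$c\neq d$.

\medskip\noindent\emph{Claim.} Let $c,d,e$ be distinct, $p\in D_c$,
$q\in D_e$ and $x\rp y\in\ell(p,q)$. Then some $w\in D_d$ has
$x\in\ell(p,w)$ and $y\in\ell(w,q)$.

\medskip
For each $J'\subseteq J$ and $K'\subseteq K$ with $|J'|\leq sm$ and
$|K'|\leq r$, choose a point $w=w(J',K')$ such that
\begin{align*}
&R_{cd}(p,w),\quad x\in\ell(p,w),\quad pw\text{ has the mark }(1,J',K'),\\
&R_{de}(w,q),\quad y\in\ell(w,q),\quad wq\text{ has the mark }(2,J',K').
\end{align*}
Such a point exists because the triangle is active: only (T3) can apply to
it, and (T3) holds because the new edges have tag $3$. These points are
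distinct from one another and, by (C1), from all the $g_i$. By (T2) we have
$P^i_{cd}(g_i,w)$ and $P^i_{ed}(g_i,w)$. So by (C4), either $w\in D_d$ or
some edge $g_iw$ is wild.

Suppose that the claim fails. Assign to each $w(J',K')$ a \emph{sort}
$(i,l)$ such that $g_iw$ is wild of family $l$. There are $s$ sorts. Define
sets $K_h\subseteq K$ and $W_h$ for $0\leq h\leq s$ as follows. Let
$K_0=\emptyset$ and
\[W_h=\{w(J',K_h):J'\subseteq J,\ |J'|\leq sm\}.\]
Obtain $K_{h+1}$ from $K_h$ by adding, for each edge $uv$ within
$W_h\cup\{g_0,\dots,g_n\}$, the elements of $V(uv)$, and also $\kappa(uv)$
if $uv$ is wild. Each step adds at most $m(\nu+n+1)^2$ elements, so
$|K_h|\leq r$ for $h\leq s$, as the definition of $W_h$ requires.

For each $h$ there is a sort $\sigma_h$ with the following property:
\begin{equation}\label{rich}
\begin{gathered}
\text{every subset of $J$ of size at most $m$ is contained in}\\
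\text{some $J'$ such that $w(J',K_h)$ has sort $\sigma_h$.}
\end{gathered}
\end{equation}
Otherwise, choose a counterexample for each sort and let $J'$ be their
union. Then $|J'|\leq sm$, and $w(J',K_h)$ can have no sort.

Choose $h<h'\leq s$ with $\sigma_h=\sigma_{h'}=(i,l)$. Let $W$ be the set of
points of this sort in $W_h$, and let $v$ be a point of this sort in
$W_{h'}$. Consider any $w=w(J',K_h)\in W$. Applying (T5) to the triangles
$pwg_i$ and $pvg_i$, we find that
\[\kappa(g_iw)\in K_{h'}\setminus K_h,\qquad\kappa(g_iv)\notin K_{h'}.\]
In particular $K_h\neq K_{h'}$, so $v$ and $w$ have different marks towards
$p$ and different marks towards $q$. Towards $g_i$ they have different
wildcards of family $l$. If $vw$ were not wild, then (T3) with $t=p,q,g_i$
would exclude all three tags. So $vw$ is wild. Applying (T5) to $pvw$ in
both orders gives
\begin{equation}\label{avoid}
j(vw)\notin J',\qquad\kappa(vw)\notin K_{h'}.
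\end{equation}

By \eqref{rich} and \eqref{avoid}, $j(vw)$ takes more than $m$ values as $w$
ranges over $W$. There are only $m$ families, so for some $w,w'\in W$ the
edges $vw$ and $vw'$ carry different wildcards of the same family. The edge
$ww'$ carries neither of them, because if it is wild then
$\kappa(ww')\in K_{h'}$. Now (T4) gives
$\kappa(vw)\in V(ww')\subseteq K_{h'}$, contrary to \eqref{avoid}. This
proves the claim.

\medskip
For $x\in A$ and $c\neq d$, put
$[x]_{cd}=\{(u,v)\in D_c\times D_d:x\in\ell(u,v)\}$. The map
$x\mapsto[x]_{cd}$ is a Boolean homomorphism, and
$[x]_{cd}^{-1}=[\con x]_{dc}$. Every triangle with one point in each $D_c$
is active. Together with the claim, this gives
\[[x]_{cd}\,|\,[y]_{de}=[x\rp y]_{ce}\qquad(c,d,e\text{ distinct}).\]
Define $\theta(x)=[x]_{01}|[1']_{10}\subseteq D_0\times D_0$. Since
$[1']_{10}=[1']_{12}|[1']_{20}$, we also have
$\theta(x)=[x]_{02}|[1']_{20}$. Hence
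\begin{equation}\label{act}
\theta(x)\,|\,[y]_{01}=[x]_{02}\,|\,[y]_{21}=[x\rp y]_{01},
\end{equation}
and so $\theta(x)|\theta(y)=\theta(x\rp y)$. Also
\[\theta(x)^{-1}=[1']_{01}\,|\,[\con x]_{10}
=[1']_{01}\,|\,[\con x]_{12}\,|\,[1']_{20}
=[\con x]_{02}\,|\,[1']_{20}=\theta(\con x).\]
Clearly $\theta$ preserves $0$ and joins. Suppose that $(u,u')$ lies in both
$\theta(x)$ and $\theta(\overline x)$. There is $v$ with
$(u',v)\in[1']_{01}$, and then \eqref{act} puts $(u,v)$ in both $[x]_{01}$
and $[\overline x]_{01}$, which is impossible. So $\theta$ is a Boolean
homomorphism into the power set of $\theta(1)$.

By \eqref{act}, $\theta(1')|[1]_{01}=D_0\times D_1$. So $\theta(1')$ and
$\theta(1)$, which are symmetric and transitive, are equivalence relations
on $D_0$. Moreover $\theta(1')|\theta(x)|\theta(1')=\theta(x)$ for all $x$.
Factoring $D_0$ by $\theta(1')$ thus turns $\theta$ into a homomorphism from
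$\A$ to a representable algebra. It does not send $a$ to $0$, since
$(p_0,q_0)\in[a]_{01}=\theta(a)|[1']_{01}$. As $a\neq0$ was arbitrary, $\A$
embeds in a product of representable algebras.
\end{proof}

For the converse, let $U$ be an equivalence relation on a nonempty set $M$.
A \emph{$U$-graph} is a coloured graph in which each pair $(u,v)$ of
distinct nodes also has a \emph{label} $\ell(u,v)\in U$, with $\ell(v,u)$
the reverse of $\ell(u,v)$. A triangle in it is \emph{coherent} if it is
passive, or if it is active and there is a map $\pi$ from its nodes to $M$
with $\ell(u,v)=(\pi(u),\pi(v))$ on each edge. A \emph{demand} consists of
two distinct nodes $p,q$, together with colours and labels for $(p,w)$ and
$(w,q)$, where $w$ is a new node, that make $pqw$ coherent. It is \emph{met}
if some node of the graph has these colours and labels towards $p$ and $q$.
The next lemma is proved in the appendix.

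\begin{lem}\label{graph}
There is a $U$-graph with at least two nodes in which every triangle is
coherent and every demand is met.
\end{lem}

\begin{lem}\label{up}
If $\A$ is representable then so is $\A^*$.
\end{lem}

\begin{proof}
Since the construction preserves embeddings, we may assume that $\A$ is the
algebra of all subsets of an equivalence relation $U$. Take the graph of
Lemma~\ref{graph}. Send $1'$ to the identity relation on its nodes, send
$x_\gamma$ to the set of pairs with colour $\gamma$ and label in $x$, and
extend additively. This map respects the Boolean operations and converse.

Triples $(\alpha,\beta,\beta)$ are passive, as we saw in
Lemma~\ref{isflex}. Since demands are met, every node therefore has outgoing
edges with every combination of colour and label. So the map is injective,
and it respects relative product at pairs $(u,u)$. At pairs of distinct
nodes, one inclusion for relative product holds because triangles are
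coherent, and the other because demands are met.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transfer}]
The algebra $\A^*$ embeds in the atomic algebra $(\A^+)^*$, so (a) follows
from Lemmas~\ref{weak} and~\ref{isflex}. Part (b) is Lemmas~\ref{down}
and~\ref{up}, and (e) is clear from the definition.

For (c), let $C=|\Gamma|+1$. Code an element of $\A^*$ by $C$ elements of
$\A$, the first of which records the coordinate in $2$ by being zero or
nonzero. Given a term over $\A^*$, we can distinguish finitely many cases,
according to which of certain terms in the codes vanish, so that in each
case a code for its value is given by terms of $\A$. This follows by
induction from the definition of the operations. Thus each atomic formula
translates into a quantifier-free formula. Replacing each variable by $C$
variables, and each quantifier by $C$ quantifiers, produces $\varphi^*$.

For (d), note that $(\A^+)^*$ is complete and atomic. Its atoms are $1'$ and
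the elements $\mu_\gamma$, where $\gamma\in\Gamma$ and $\mu$ is an
ultrafilter of $\A$, regarded as an atom of $\A^+$. The ultrafilters of
$\A^*$ are the one generated by $1'$ and those generated by the sets
$\{x_\gamma:x\in\mu\}$. This gives a bijection between the atoms of
$(\A^+)^*$ and those of $(\A^*)^+$ that respects identity and converse. In
both algebras, $\mu''_\gamma\leq\mu_\alpha\rp\mu'_\beta$ holds exactly when
$(\alpha,\beta,\gamma)$ is passive, or it is active and $x\rp y\in\mu''$ for
all $x\in\mu$ and $y\in\mu'$. So the two complete atomic algebras are
isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Given $q$, take from~\cite{EH} finite relation algebras $\A\in\RRA$ and
$\B\notin\RRA$ that agree on sentences of quantifier depth at most $Cq$.
Both are nontrivial. By Theorem~\ref{transfer}, $\A^*$ and $\B^*$ are finite
integral members of $\mathsf K$ that agree on sentences of quantifier depth
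at most $q$, and only $\A^*$ is representable.

(iii) By Theorem~\ref{transfer}(a), (b) and (e), such an algorithm would
decide representability for all finite relation algebras, contrary
to~\cite{HH01}.

For (ii) and (iv), suppose that $\Sigma$ defines $\RRA$ over $\mathsf K$.
Let $\rho$ be the conjunction of the axioms for relation algebras, which is
a canonical sentence, and put
\[\Sigma'=\{\rho\}\cup\{\rho\wedge(0=1\vee\varphi^*):\varphi\in\Sigma\}.\]
For a nontrivial relation algebra $\A$ we have
\[\A\models\Sigma'\iff\A^*\models\Sigma\iff\A^*\in\RRA\iff\A\in\RRA,\]
so $\Sigma'$ axiomatizes $\RRA$. By Theorem~\ref{transfer}(c) and (d), the
member of $\Sigma'$ that comes from a canonical $\varphi$ is canonical.
Hence (ii) follows from~\cite{HV}. If $\Sigma$ uses finitely many variables
then so does $\Sigma'$. This proves one direction of (iv), and the other
holds because $\RRA\subseteq\mathsf K$.
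\end{proof}

\section{Open Questions}

The natural strengthening of Theorem~\ref{main}(i) would bound only the
number of variables, and allow them to be reused at any depth. We have not
proved this. By Theorem~\ref{main}(iv), it is equivalent to the same
statement over $\RA$.

The algebras of~\cite{AHM} have two features that our construction does not
provide: they are symmetric, and they have weak representations over finite
sets.

\begin{prob}
Can the algebras $\A^*$ in Theorem~\ref{transfer} be taken to be symmetric?
\end{prob}

\begin{prob}
For large $n$, does every finite $n$-flexible algebra have a weak
representation over a finite set?
\end{prob}

\appendix
\section{Appendix: proof of Lemma~\ref{graph}}

We meet the demands one at a time, keeping some auxiliary data. A
\emph{pattern} is a partial map from nodes to $\{0,1,2\}$, regarded as a set
of pairs $\pt uc$. An \emph{arrow} on the edge $uv$ is a pattern
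$\{\pt uc,\pt vd\}$ with $c\neq d$. It is \emph{$i$-flagged} if
$F^i_{cd}(u,v)$, and \emph{red} if it is $i$-flagged for all $i$. By (C2),
the red arrow on a red edge is the only flagged arrow on that edge.

A pattern $B$ is \emph{closed} if, whenever it contains an arrow
$\{\pt uc,\pt ve\}$ and both $\{\pt uc,\pt td\}$ and $\{\pt ve,\pt td\}$ are
red arrows, we have $\pt td\in B$. The \emph{$i$-star} of a node $t$ is the
pattern $S^i_t=\{\pt uc:G^i_c(t,u)\}$.

Along with the graph we keep a family of patterns called \emph{lines} and,
for each $i$, a family of patterns called \emph{$i$-blocks}. An
\emph{$i$-set} is an $i$-block or an $i$-star. We maintain the following
conditions.
\begin{enumerate}
\item[(N1)] Every triangle is allowed.
\item[(N2)] Lines are closed, and every arrow in a line is red. Every red
arrow lies in exactly one line. For each line there is a map $\pi$ from its
domain to $M$ such that $\ell(u,v)=(\pi(u),\pi(v))$ for each arrow
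$\{\pt uc,\pt vd\}$ in the line.
\item[(N3)] Blocks are closed. An arrow is $i$-flagged if and only if it
lies in an $i$-block.
\item[(N4)] An $i$-set that contains a red arrow contains the line of that
arrow.
\item[(N5)] A non-constant three-element pattern that lies in an $i$-set for
every $i$ lies in a line.
\end{enumerate}
Conditions (N1) and (N2) make every triangle coherent. By (T1) and (N3),
every arrow in an $i$-set is $i$-flagged.

Start with two nodes, with no relations holding between them, and with no
lines or blocks. During the construction, lines and blocks are created and
enlarged, and the conditions pass to unions of chains. So it suffices to
meet one demand by adding a node $w$, while preserving (N1)--(N5).

The edges $pw$ and $qw$ are prescribed. Call the other edges at $w$
\emph{free}. Free edges receive no marks or wildcards, and those that are
not red receive arbitrary labels. We complete their colours in three steps.

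\subsection*{Step 1: the relations $G$ and $F$, the lines and the blocks}

No relation $G^i_c$ or $F^i_{cd}$ holds on a free edge unless we say so.
Call $w$ a \emph{child} if there are distinct $c,d,e$ such that
$\{\pt pc,\pt wd\}$ and $\{\pt qe,\pt wd\}$ are red. In Cases~1--3 below,
$w$ is not a child and no free edge is red, so old lines and blocks stay
closed without being changed. In each case we verify (T1) and (N2)--(N5).

\medskip\noindent\emph{Case 1: neither prescribed edge is red.}
Let $I_0$ be the set of indices of the guard edges among $pw$ and $qw$. Then
$|I_0|\leq2$, so $I_0\neq I$. For $i\in I_0$, make every arrow on every free
edge $i$-flagged.

If $G^i_c(w,p)$ and $G^i_d(w,q)$ for some $i$ and some $c\neq d$, then
$\{\pt pc,\pt qd\}$ is $i$-flagged, because $pqw$ is allowed. In that event
choose an $i$-block $B$ containing this arrow, and add guard edges so that
$S^i_w=B$. Finally, for every $i$, make each $i$-flagged arrow at $w$ a new
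$i$-block.

The new blocks are closed, as $w$ has no red edge. Rule (T1) holds with
$t=w$ because the arrows of $B$ are $i$-flagged. It holds with
$t\in\{p,q\}$ by the choice of $I_0$. There are no new red arrows, and each
star of $w$ is constant or an old block, so (N2)--(N4) hold. A three-element
pattern involving $w$ can lie in an $i$-set only for $i\in I_0$, so (N5)
holds.

\medskip\noindent\emph{Case 2: exactly one prescribed edge is red.}
By symmetry, let $\{\pt wd,\pt qe\}$ be red, and let $f$ be the third class.
Make this arrow a new line. For an arrow $a$ at $w$, define $\hat a$ as
follows. If $a=\{\pt wd,\pt uf\}$ and $\{\pt uf,\pt qe\}$ is a red arrow
with line $\lambda$, put $\hat a=\lambda\cup\{\pt wd\}$. Otherwise put
$\hat a=a$. Each $\hat a$ is closed, since $\{\pt wd,\pt qe\}$ will be the
only red arrow at $w$. In particular the new line is closed.

Let $a_0=\{\pt wd,\pt pf\}$, and let $I_0$ be the set of $i$ for which $a_0$
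is $i$-flagged. Then $I_0\neq I$. If $p$ guards $w$ with index $i$, then
$i\in I_0$ by (C3), and we make every arrow on every free edge $i$-flagged.
This secures (T1). For each other $i\in I_0$, we make an arrow on a free
edge $i$-flagged just when it lies in $\hat a_0$. Then, for every $i$ and
every $i$-flagged arrow $a$ at $w$, we make $\hat a$ a new $i$-block.

For (N3) we must check that all arrows in such an $\hat a$ are $i$-flagged.
We may assume that $\hat a\neq a$, so that $i\in I_0$. The arrows within
$\lambda$ and the arrow on $qw$ are red. If $p$ guards $w$ with index $i$,
then all arrows on the other edges at $w$ are $i$-flagged. If not, then
$a\subseteq\hat a_0$. The uniqueness of lines gives $\hat a=\hat a_0$, whose
arrows are $i$-flagged by construction.

The only new red arrow is a whole line, and any other red arrow in a new
block has its line $\lambda$ inside that block. So (N4) holds. A
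three-element pattern involving $w$ lies in an $i$-set only for $i\in I_0$,
and any other three-element subset of a new block lies in a line. So (N5)
holds.

\medskip\noindent\emph{Case 3: both prescribed edges are red, but $w$ is not
a child.}
Make each of the two new red arrows a line, and also an $i$-block for every
$i$. They are closed because $w$ is not a child. There are no new guard
edges, and the other conditions are immediate.

\medskip\noindent\emph{Case 4: $w$ is a child.}
Take $c,d,e$ as in the definition of a child, and put
$a=\{\pt pc,\pt qe\}$. Let $\lambda$ be the line of $a$ if $a$ is red, and
let $\lambda=a$ otherwise. By (N4),
\begin{equation}\label{contain}
\text{an old $i$-set that contains an arrow of $\lambda$ contains $\lambda$.}
\end{equation}
Enlarge every $i$-set that contains $a$ by adding $\pt wd$. For a star
$S^i_t$ this means putting $G^i_d(t,w)$. Such a node $t$ guards every node
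of $\lambda$, so it lies outside the domain of $\lambda$, and its index $i$
is unique by (C1). Make every arrow at $w$ in an enlarged $i$-set
$i$-flagged. Also make every arrow on a new guard edge of index $i$ both
$i$-flagged and a new $i$-block.

We claim that the red arrows at $w$ are exactly the arrows at $w$ in
$\lambda\cup\{\pt wd\}$. The latter are red: this is given if $\lambda=a$,
and otherwise $\lambda$ lies in an $i$-block for every $i$. By
\eqref{contain}, no other arrow between $w$ and a node of $\lambda$ is
flagged. Suppose that $u$ is outside the domain of $\lambda$ and some arrow
on $uw$ is flagged for all $i$. All but at most one of these flags come from
enlarged sets. So the arrow is $\{\pt ub,\pt wd\}$ with $b\in\{c,e\}$, say
$b=c$. If $uw$ is not a guard edge, then $a\cup\{\pt uc\}$ lies in an old
$i$-set for every $i$, and (N5) gives $\pt uc\in\lambda$, a contradiction.
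If $uw$ is a guard edge of index $i_0$, then $\{\pt uc,\pt qe\}$ lies in an
old $i$-set for each $i\neq i_0$, and it is $i_0$-flagged by (C3). Then $uq$
is both red and a guard edge, again a contradiction. This proves the claim,
and shows that our choices respect (C1) and (C2).

If $a$ is red, add $\pt wd$ to its line. The triangle $pqw$ is active and
coherent, so the map $\pi$ of this line extends to $w$ in agreement with the
prescribed labels. Its values lie in one $U$-class, and we use it to label
the free red edges. If $a$ is not red, make each of the two new red arrows a
line, and also an $i$-block for every $i$. They are closed because $a$ is
not red.

The other lines and blocks are closed too. If two red arrows lead from an
old arrow to $w$, as in the definition of closed, then the old arrow lies in
$\lambda$ by the claim. Any line or block containing it has therefore been
enlarged. An enlarged line or block contains $\lambda$, and hence both ends
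of every red arrow at $w$. An arrow on a new guard edge $tw$ is closed
because $t$ has guard edges, and thus no red edges, to the nodes of
$\lambda$.

Now (T1), (N2) and (N3) hold by construction, and (N4) follows from the
claim and \eqref{contain}. For (N5), suppose that a three-element pattern
involving $w$ lies in an $i$-set for every $i$. These sets are enlarged
ones, so they contain $a$, and $a$ is red. Each of the two old elements of
the pattern either belongs to $a$, or forms with $a$ a pattern to which the
old (N5) applies. So the pattern lies in the line $\lambda\cup\{\pt wd\}$.

\subsection*{Step 2: the relations $P$}

On a free edge, in either direction, let a relation $P^i_{cd}$ hold only
when (C2), (C3) or (T2) requires it. We must verify (C4) on free edges. We
must also verify those instances of (T2) that have a free edge in the
hypothesis but not in the conclusion.

First consider (T2) with $t=w$. It requires $P^i_{cd}(w,v)$ when
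$\pt uc\in S^i_w$ and $\{\pt uc,\pt vd\}$ is red. This occurs only in
Cases~1 and~2, where no free edge is red. If $S^i_w$ is constant, then only
one value of $c$ occurs and no free edge is a guard edge of index $i$, so
there is nothing to check. Otherwise $S^i_w$ is the block $B$ of Case~1. If
$v$ is outside the domain of $B$, then two different values of $c$ cannot
occur for one $d$, as $B$ is closed. If $\pt vb\in B$, then either $b=c$, or
$\{\pt uc,\pt vb\}$ is flagged and so $b=d$. Hence $P^i_{cd}(w,v)$ already
holds by (C3), whether $wv$ is free or prescribed. The requirements of (C2)
and (C3) by themselves respect (C4). So (C4) holds for all pairs $(w,v)$.

Next consider (C4) for a free pair $(t,w)$. Rule (T2) requires
$P^i_{bd}(t,w)$ when $\pt ub\in S^i_t$ and $\{\pt ub,\pt wd\}$ is red.
Outside Case~4 these are the only requirements, and each $d$ comes with at
most one $b$. In Case~4, $d$ is the class given to $w$, and
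$\pt ub\in\lambda$. If $G^i_d(t,w)$, then (C4) permits all these
requirements. If $t$ is in the domain of $\lambda$, then $t$ has class $b$
there, because the guard edge $tu$ is not red. So only one $b$ occurs, and
it is the one that (C2) requires. In the remaining situation, two values of
$b$ would put an arrow of $\lambda$ in $S^i_t$. By \eqref{contain} we would
then have $G^i_d(t,w)$ after all.

The instances of (T2) still to be checked arise in Case~4, and are of two
forms.
\begin{itemize}
\item $G^i_d(t,w)$ and $R_{db}(w,v)$. Then
$\pt vb\in\lambda\subseteq S^i_t$, so $P^i_{db}(t,v)$ holds by (C3).
\item $G^i_b(t,u)$ and $R_{bd}(u,w)$, with $t\in\{p,q\}$. As above, $t$ has
class $b$ in $\lambda$. So $R_{bd}(t,w)$, and $P^i_{bd}(t,w)$ holds by (C2).
\end{itemize}

\subsection*{Step 3: the tags and the sets $V$}

A free edge $uw$ is neither marked nor wild. So it can occur in (T3) or (T4)
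only as the edge in the conclusion, and the opposite node must then be $p$
or $q$. At most two tags are excluded, and at most $4\leq2n$ elements are
required in $V(uw)$. Choose the tag and the set $V(uw)$ accordingly.

A free edge can occur in (T5) only as the guard edge. The other edge at $w$
in the triangle must then be marked or wild, so it is prescribed. Free guard
edges exist only in Cases~1 and~4. When they exist in Case~1, both
prescribed edges are guard edges, and so are neither marked nor wild. In
Case~4, a node that guards $w$ also guards $p$ and $q$, so the triangle has
two guard edges. Thus (T5) applies to no triangle with a free edge.

All new triangles are now allowed, so (N1) holds and the proof is
complete.\qed

\end{document}
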